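\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pd}{\partial}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Darboux transformations via interpolation]{Darboux transformations
from the Appell-Lauricella operator via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


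\begin{abstract}
Delgado, Fern\'andez and Iliev constructed commutative algebras of partial
differential operators which are Darboux transformations from polynomials of
the Appell-Lauricella operator, and diagonalized them by Casorati determinants
of Jacobi polynomials on the simplex. We give a short proof of their theorem,
including the one-variable theorem of Iliev on which it rests. The spectral
projections turn out to be interpolation formulas at the Jacobi eigenvalues.
This gives the matrix of each operator in closed form, and a reflection shows
that it is the matrix of a differential operator. The intertwining operator is
a determinant of divided differences. The argument is the same in every
dimension and for every number of Darboux steps.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The Jacobi polynomials $p_n^{\alpha,\beta}(t)$ are the polynomial
eigenfunctions of the hypergeometric operator
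\begin{equation}\label{eq:hyp}
\cM_1^{\alpha,\beta}=t(1-t)\pd_t^2+[\beta+1-(\alpha+\beta+2)t]\pd_t,
\end{equation}
with eigenvalues $\la_n=-n(n+\alpha+\beta+1)$. Certain combinations of $k+1$
consecutive Jacobi polynomials, given by Casorati determinants, diagonalize
commutative algebras of operators of higher order. Gr\"unbaum and Yakimov
\cite{GY} obtained such algebras by Darboux transformations. Iliev \cite{I11}
described them explicitly, settling a conjecture of Haine \cite{H}, and showed
that for transformations at one end of the spectrum they lie in an algebra with
two generators. Dur\'an and de la Iglesia \cite{DI} constructed eigenoperators
by another method, which covers Jacobi-Sobolev polynomials. For the place of
these families in the classification problem of Bochner and Krall, see the
recent work of Castillo and Shapiro \cite{CS}.

In $d$ variables, the role of \eqref{eq:hyp} is played by the Appell-Lauricella
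operator
\begin{equation}\label{eq:AL}
\cM_d^\gamma=\sum_{i=1}^d(x_i\pd_{x_i}+\gamma_i+1)\pd_{x_i}-E^2-(|\gamma|+d)E,
\qquad E=\sum_{i=1}^dx_i\pd_{x_i},
\end{equation}
where $\gamma=(\gamma_1,\dots,\gamma_{d+1})$ and
$|\gamma|=\gamma_1+\dots+\gamma_{d+1}$. Delgado, Fern\'andez and Iliev
\cite{DFI} constructed Darboux transformations from polynomials of
$\cM_d^\gamma$, together with an explicit basis of common eigenfunctions. Their
main result is \cite[Theorem~3.7]{DFI}, and the Darboux relations are
\cite[Propositions~3.4 and~3.6]{DFI}. The purpose of this note is to give a
simpler proof of all three statements, which are contained in
Theorem~\ref{th:main} and Remark~\ref{re:norm} below.

Much of the original proof lies in the one-variable theorem
\cite[Theorem~4.2]{I11}, which is quoted in \cite{DFI}. That theorem is derived
from a discrete version of a Wronskian identity of Reach \cite{R}. The
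resulting sums are shifted and regrouped in pairs, differently for even and odd
$k$, and the signs are checked according to $k$ modulo $4$. In \cite{DFI}, the
intertwining operator is then built by a further induction and a second
pairing, and the construction is adapted to polynomials with an extra
parameter.

We replace these steps by two observations. First, the projection onto the span
of the new polynomials of degree greater than $m$ is the error of an
interpolation at the nodes $\la_m,\dots,\la_{m-k+1}$. Adding up these
projections gives the matrix of the eigenoperator in a single formula, whose
symmetry shows that it comes from a differential operator. Second, lowering
$\beta$ by $k$ amounts to taking a $k$th divided difference of the Jacobi
polynomials with respect to their eigenvalues. One matrix multiplication then
produces the intertwining operator. No case distinctions on $k$ arise, and both
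operators are obtained in closed form. From the literature we use only the
classical differential equations for the Jacobi polynomials on the interval and
on the simplex, and the fact that these polynomials form a basis.

Several ingredients come from earlier work. The reflection of the degree index
is used in \cite{GY,I11}. Lemma~\ref{le:MN} is a summed form of
\cite[(2.9)]{I11}, and it describes one of Dur\'an's $\cD$-operators \cite{D}.
Lemma~\ref{le:crit} is a matrix counterpart of \cite[Lemma~4.5]{I11}, and the
operators in it have the shape produced by the method of \cite{D,DI}. The idea
that a construction which uses only these relations carries over to several
variables is Iliev's \cite{I11}. Defining an operator by its eigenfunctions and
identifying it afterwards is also an old device; see for instance \cite{B}. As
far as we know, the use of the two observations above is new.

Section~\ref{se2} contains the two constructions, in a form which applies in
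any number of variables. In Section~\ref{se3} we apply them on the simplex and
obtain the main theorem. Section~\ref{se4} works out an example with one
Darboux step.

\section{Extensions of the Jacobi polynomials and their differential
operators}\label{se2}

\subsection{Jacobi polynomials and Jacobi systems}\label{ss2.1}

Fix $\alpha>-1$ and write $(a)_n=a(a+1)\cdots(a+n-1)$. With the normalization
of \cite{DFI}, the Jacobi polynomials are
\begin{equation}\label{eq:p}
p_n^{\alpha,\beta}(t)=\sum_{j=0}^n
\frac{(\alpha+\beta+1)_{n+j}}{(n-j)!\,j!\,(\alpha+1)_j}\,(t-1)^j,
\end{equation}
and $p_n^{\alpha,\beta}=0$ for $n<0$. They depend polynomially on $\beta$.
Comparing coefficients, we find
\begin{equation}\label{eq:contig}
(\alpha+\beta)\big(p_n^{\alpha,\beta}+p_{n-1}^{\alpha,\beta}\big)
=(2n+\alpha+\beta)\,p_n^{\alpha,\beta-1}.
\end{equation}
Let $\fD_\alpha$ be the unital algebra generated by
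$$\cD_1=(t-1)\pd_t,\qquad \cD_2=(1-t)\pd_t^2-(\alpha+1)\pd_t.$$
It contains $\cM_1^{\alpha,\beta}=\cD_2-\cD_1^2-(\alpha+\beta+1)\cD_1$. Since
$[\cD_2,\cD_1]=\cD_2$, each of its elements is a finite sum
$\sum_b g_b(\cD_1)\cD_2^b$ with polynomials $g_b$.

\begin{lemma}\label{le:rigid}
If the $g_b$ are not all zero, then $\sum_b g_b(\cD_1)\cD_2^b$ annihilates no
polynomial of sufficiently large degree.
\end{lemma}

\begin{proof}
We have $\cD_1(1-t)^n=n(1-t)^n$ and $\cD_2(1-t)^n=n(n+\alpha)(1-t)^{n-1}$. Let
$b$ be the least index with $g_b\neq0$. Then the image of $(1-t)^n+\cdots$ has
leading term
$g_b(n-b)\prod_{i=0}^{b-1}(n-i)(n-i+\alpha)\cdot(1-t)^{n-b}$, which is nonzero
for large $n$.
\end{proof}

The next definition records the only property of the operators that our
constructions use.

\begin{definition}\label{de:sys}
A \emph{Jacobi system} consists of an integer $s\geq0$, a nonzero polynomial
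$R$ in $t$ and possibly other variables, and two linear operators $D_1,D_2$ on
the polynomials in these variables, such that
$$\big(D_2-D_1^2-(\alpha+\beta+1)D_1\big)\big[p_{n-s}^{\alpha+2s,\beta}(t)R\big]
=-n(n+\alpha+\beta+1)\,p_{n-s}^{\alpha+2s,\beta}(t)R$$
for all $n\geq s$ and all real $\beta$. An operator is \emph{universal} if it
is given by a noncommutative polynomial in $D_1,D_2$ whose coefficients do not
depend on the system.
\end{definition}

The \emph{basic system} is $s=0$, $R=1$, $D_i=\cD_i$. In Section~\ref{se3} we
split the Jacobi polynomials on the simplex into Jacobi systems.

From now on we fix $\beta>-1$ and set
$$c=\alpha+\beta+1,\qquad \la_n=-n(n+c).$$
We assume that $c\neq0$, since otherwise \eqref{eq:p} vanishes for all
$n\geq1$. Note that $\la_n=c^2/4-(n+c/2)^2$. Hence a polynomial in $n$ which is
invariant under $n\mapsto-n-c$ is a polynomial in $\la_n$, and one which
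changes sign is $2n+c$ times a polynomial in $\la_n$.

Given a Jacobi system, we put
$$M=D_2-D_1^2-cD_1,\qquad N=D_1,\qquad
u_n^{(j)}=(-1)^np_{n-s}^{\alpha+2s,\beta-j}(t)R,\qquad u_n=u_n^{(0)}.$$
Thus $u_n=0$ for $n<s$, while the $u_n$ with $n\geq s$ are linearly
independent. Definition~\ref{de:sys} and \eqref{eq:contig} say that, for all
$n\in\Zset$,
\begin{align}
(M+jN)u_n^{(j)}&=(\la_n+jn)\,u_n^{(j)},\label{eq:eig}\\
(c+2s-j)\big(u_n^{(j-1)}-u_{n-1}^{(j-1)}\big)&=(2n+c-j)\,u_n^{(j)}.
\label{eq:diff}
\end{align}

\begin{lemma}\label{le:MN}
We have $Mu_n=\la_nu_n$ and $Nu_n=nu_n+\sum_{r<n}(2r+c)u_r$.
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:eig} with $j=0$. Taking $j=1$ in \eqref{eq:eig}
and \eqref{eq:diff} gives $(M+N-\la_n-n)(u_n-u_{n-1})=0$, first for
$c+2s\neq1$ and then for all $\beta$ by continuity. As
$\la_{n-1}-\la_n=2n+c-1$, this reads
$$(N-n)u_n=(N-n+1)u_{n-1}+(2n-2+c)u_{n-1},$$
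and the second formula follows by iteration.
\end{proof}

\begin{lemma}\label{le:crit}
Let $b(n)$ and $K(r,y)$ be polynomials such that
\begin{equation}\label{eq:crit}
K(-r-c,y)=-K(r,y),\qquad K(r,\la_r)=b(r)-b(-r-c).
\end{equation}
Then there is a universal operator which sends every $u_n$ to
$b(n)u_n+\sum_{r<n}K(r,\la_n)u_r$.
\end{lemma}

\begin{proof}
By the first condition, $K(r,y)=(2r+c)\sum h_{ij}\la_r^iy^j$ with constants
$h_{ij}$. By the second, $b(n)-n\sum h_{ij}\la_n^{i+j}$ is invariant under
$n\mapsto-n-c$, so it equals $\rho(\la_n)$ for a polynomial $\rho$.
Lemma~\ref{le:MN} shows that $\rho(M)+\sum h_{ij}M^iNM^j$ acts as required.
\end{proof}

\subsection{Spectral equations}\label{ss2.2}

Fix $k\in\Nset$ and a row $F=(F_0,\dots,F_{k-1})$ of real polynomials in one
variable. Define
\begin{equation}\label{eq:q}
\tau_m=\begin{vmatrix}F(\la_m)\\ \vdots\\ F(\la_{m-k+1})\end{vmatrix},
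\qquad
q_n=\begin{vmatrix}F(\la_n)&u_n\\ \vdots&\vdots\\
F(\la_{n-k})&u_{n-k}\end{vmatrix}.
\end{equation}
We assume only that $\tau_m$ is not the zero polynomial in $m$. Expanding along
the last column gives
\begin{equation}\label{eq:tri}
q_n\in(-1)^k\tau_{n-1}u_n+\operatorname{span}\{u_r:r<n\}.
\end{equation}
Set $\mu_n=\la_{n-k/2}$, so that $\mu_{k-c-n}=\mu_n$. For a polynomial $f$ we
abbreviate $f_n=f(\mu_n)$, and we consider the algebra
$$\fA=\{f\in\Rset[z]:\ \tau_m\text{ divides }f_{m+1}-f_m\text{ in }\Rset[m]\}.$$
In the notation of \cite{DFI}, we have $\psi_n^{(j)}=(-1)^nF_j(\la_n)$ and
$\fA=\fA^{\alpha,\beta;\psi}$, and in the basic system
$q_n=\pm q_n^{\alpha,\beta;\psi}(t)$.

\begin{proposition}\label{pr:eigen}
For every $f\in\fA$ there is a universal operator $\cB_f=\cB_f(D_1,D_2)$ such
that $\cB_fq_n=f(\mu_n)q_n$ for all $n\geq s$, in every Jacobi system.
\end{proposition}

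\begin{proof}
For $0\leq l<k$, let $\tau_m^{(l)}(y)$ be the determinant $\tau_m$ with the row
$F(\la_{m-l})$ replaced by $F(y)$. Since $f\in\fA$, the functions
\begin{equation}\label{eq:K}
A_l(m,y)=\frac{f_{m+1}-f_m}{\tau_m}\,\tau_m^{(l)}(y),\qquad
K(r,y)=-\sum_{l=0}^{k-1}A_l(r+l,y)
\end{equation}
are polynomials. For fixed $m$, the polynomial $A_l(m,y)$ is a linear
combination of $F_0(y),\dots,F_{k-1}(y)$, and
\begin{equation}\label{eq:nodes}
A_l(m,\la_{m-i})=(f_{m+1}-f_m)\,\delta_{il}\qquad\text{for }0\leq i<k.
\end{equation}

\emph{The operator.} The substitution $(r,l)\mapsto(-r-c,\,k-1-l)$ reverses the
order of the rows in both $\tau_{r+l}$ and $\tau_{r+l}^{(l)}(y)$, so it
preserves their ratio. It also exchanges $f_{r+l}$ and $f_{r+l+1}$. Hence
$K(-r-c,y)=-K(r,y)$. By \eqref{eq:nodes}, the sum for $K(r,\la_r)$ telescopes
to $f_r-f_{r+k}=f_r-f_{-r-c}$. Lemma~\ref{le:crit} therefore gives a universal
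operator $\cB_f$ with
\begin{equation}\label{eq:Bf}
\cB_fu_n=f_nu_n+\sum_{r<n}K(r,\la_n)\,u_r.
\end{equation}

\emph{Its eigenfunctions.} For an integer $m\geq s$, define a linear map $S_m$
on the span of the $u_n$ by
$$S_mu_n=\begin{cases}
0&\text{if }n\leq m,\\
(f_{m+1}-f_m)u_n-\sum_{l=0}^{k-1}A_l(m,\la_n)\,u_{m-l}&\text{if }n>m-k.
\end{cases}$$
The two rules agree on their overlap, by \eqref{eq:nodes}. Clearly $S_mq_n=0$
if $n\leq m$. If $n>m$, the second rule applies to every entry in the last
column of $q_n$. Each column $\big(A_l(m,\la_{n-i})\big)_{i=0}^k$ is a linear
combination of the first $k$ columns, so it contributes nothing to the
determinant. Thus $S_mq_n=(f_{m+1}-f_m)q_n$ for $n>m$. It follows that the
operator
$$X=f_s+\sum_{m\geq s}S_m,$$
in which only finitely many terms act nontrivially on each vector, satisfies
$Xq_n=f_nq_n$. On the other hand,
$$Xu_n=f_nu_n-\sum_{m=s}^{n-1}\sum_{l=0}^{k-1}A_l(m,\la_n)\,u_{m-l}
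=f_nu_n-\sum_{r=s}^{n-1}\ \sum_{\substack{0\leq l<k\\ r+l<n}}
A_l(r+l,\la_n)\,u_r.$$
The restriction $r+l<n$ can be dropped, because \eqref{eq:nodes} gives
$A_l(r+l,\la_n)=0$ when $r<n\leq r+l$. So $Xu_n$ equals \eqref{eq:Bf}, and
$\cB_fq_n=Xq_n=f_nq_n$.
\end{proof}

\begin{remark}
The proof comes from the following picture. If $\tau_m\neq0$, then
$\sum_l\tau_m^{(l)}(y)u_{m-l}/\tau_m$ is the combination of the $F_j(y)$ which
takes the values $u_m,\dots,u_{m-k+1}$ at the nodes $\la_m,\dots,\la_{m-k+1}$.
Its error at $\la_n$, for $n>m$, is the component of $u_n$ along
$q_{m+1},q_{m+2},\dots$ when the $q_n$ form a basis. The formula for $X$ is the
spectral decomposition of $\cB_f$, summed by parts.
\end{remark}

\subsection{The intertwining operator}\label{ss2.3}

Consider the operator and the Vandermonde product
$$M'=M+kN+\frac k2\Big(c-\frac k2\Big),\qquad
V_n=\prod_{0\leq h<l\leq k}(\la_{n-h}-\la_{n-l}).$$
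By \eqref{eq:eig} we have $M'u_n^{(k)}=\mu_nu_n^{(k)}$. When $V_n\neq0$, the
$k$th divided difference of a sequence $w$ at the nodes $\la_n,\dots,\la_{n-k}$
is
$$[w]_n=\sum_{l=0}^k\frac{w_{n-l}}{\prod_{h\neq l}(\la_{n-l}-\la_{n-h})}.$$
If $w_m$ is a polynomial in $\la_m$, then $[w]_n$ is a symmetric polynomial in
the nodes. The reflection $n\mapsto k-c-n$ permutes the nodes, so $[w]_n$ is
then a polynomial in $\mu_n$. We can therefore define polynomials $G_{ij}$ by
$$G_{ij}(\mu_n)=[\la^iF_j(\la)]_n,\qquad 0\leq i\leq k,\quad 0\leq j<k.$$
Their coefficients are polynomials in $c$. Define a universal operator by
\begin{equation}\label{eq:B}
\cB=\cB(D_1,D_2)=\begin{vmatrix}
G_{00}(M')&\cdots&G_{0,k-1}(M')&1\\
G_{10}(M')&\cdots&G_{1,k-1}(M')&M\\
\vdots&&\vdots&\vdots\\
G_{k0}(M')&\cdots&G_{k,k-1}(M')&M^k
\end{vmatrix},
\end{equation}
where we expand along the last column and write each $M^i$ to the left of its
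cofactor.

\begin{proposition}\label{pr:conn}
In every Jacobi system we have
\begin{equation}\label{eq:conn}
k!\,(c+2s-k)_k\,q_n=(-1)^kV_n\,\cB u_n^{(k)}.
\end{equation}
If $V_n\neq0$, then $v_n=[u]_n$ satisfies $M'v_n=\mu_nv_n$ and
$q_n=V_n\,\cB v_n$.
\end{proposition}

\begin{proof}
For fixed $F$ and $n$, all the terms are continuous in $\beta$. So we may
assume that $c\notin\Zset$, and then the $\la_m$, $m\in\Zset$, are distinct.
Since $\la_n-\la_{n-j}=-j(2n+c-j)$, equation \eqref{eq:diff} is Newton's
recursion for the divided differences of $u$, up to a factor independent of
$n$. Applying it $k$ times gives
$$v_n=\frac{(-1)^k}{k!\,(c+2s-k)_k}\,u_n^{(k)},$$
and in particular $M'v_n=\mu_nv_n$. Now multiply the matrix which defines $q_n$
on the left by
$$\bigg(\frac{\la_{n-l}^{\,i}}{\prod_{h\neq l}(\la_{n-l}-\la_{n-h})}
\bigg)_{i,l=0}^{k},$$
whose determinant is $1/V_n$ by Vandermonde's formula. Because
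$[\la^iu]_n=M^iv_n$, row $i$ of the product is
$\big(G_{i0}(\mu_n),\dots,G_{i,k-1}(\mu_n),M^iv_n\big)$. Hence
$q_n/V_n=\cB v_n$, and \eqref{eq:conn} follows.
\end{proof}

The basic system now yields the one-variable results \cite[Theorem~4.2]{I11}
and \cite[Corollary~2.6]{DFI}.

\begin{corollary}\label{co:1D}
For $f\in\fA$, the operator $\cB_f(\cD_1,\cD_2)$ is the only element of
$\fD_\alpha$ which multiplies each $q_n$ of the basic system by $f(\mu_n)$. The
map $f\mapsto\cB_f$ is an injective algebra homomorphism from $\fA$ to
$\fD_\alpha$. Moreover, $\cB\neq0$ and $\cB_f\,\cB=\cB\,f(M')$ in $\fD_\alpha$.
\end{corollary}

\begin{proof}
For large $n$ we have $\tau_{n-1}V_n\neq0$, and the polynomials $q_n$ and $v_n$
have degree $n$. By Lemma~\ref{le:rigid}, an element of $\fD_\alpha$ is
determined by its action on either of these sequences. This gives the first two
statements, since the values $f(\mu_n)$ determine $f$. Finally,
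$\cB v_n=q_n/V_n\neq0$ and
$\cB_f\,\cB v_n=f(\mu_n)\,\cB v_n=\cB\,f(M')v_n$.
\end{proof}

\section{Operators and polynomials in several variables}\label{se3}

\subsection{Notation and classical facts}\label{ss3.1}

Let $\gamma_1,\dots,\gamma_{d+1}>-1$ and $\eta\in\Nset_0^d$. We write
$\eta'=(\eta_2,\dots,\eta_d)$, $\gamma'=(\gamma_2,\dots,\gamma_{d+1})$,
$\mathbf e_1=(1,0,\dots,0)$, and
$$c_j=\gamma_j+\dots+\gamma_{d+1}+d+1-j,\qquad n_j=\eta_j+\dots+\eta_d.$$
We apply Section~\ref{se2} with $\alpha=c_2$, $\beta=\gamma_1$ and $t=x_1$, so
that $c=c_1=|\gamma|+d$. The Jacobi polynomials on the simplex are defined
recursively by
\begin{equation}\label{eq:P}
\begin{split}
P_\eta^\gamma(x)&=p_{\eta_1}^{\alpha+2s,\beta}(x_1)\,R_{\eta'}(x),
\qquad s=\eta_2+\dots+\eta_d,\\
R_{\eta'}(x)&=(1-x_1)^sP_{\eta'}^{\gamma'}
\Big(\frac{x_2}{1-x_1},\dots,\frac{x_d}{1-x_1}\Big),
\end{split}
\end{equation}
with $s=0$ and $R_{\eta'}=1$ when $d=1$. We assume that $c_1,\dots,c_d\neq0$.
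This is implicit in \cite{DFI}, because otherwise the normalization
\eqref{eq:p} makes some of the $P_\eta^\gamma$ vanish identically.

We need two known facts; see \cite[Section~5.3]{DX} and
\cite[Proposition~3.3]{I17}. The polynomials $P_\eta^\gamma$ form a basis of
$\Rset[x_1,\dots,x_d]$, and they satisfy
\begin{equation}\label{eq:class}
\cM_{j,d}^\gamma P_\eta^\gamma=-n_j(n_j+c_j)P_\eta^\gamma,\qquad j=1,\dots,d,
\end{equation}
where, with $\xi_j=1-x_1-\dots-x_{j-1}$,
$$\cM_{j,d}^\gamma=\sum_{i=j}^d
\big[\xi_j(x_i\pd_{x_i}+\gamma_i+1)-(c_j+1)x_i\big]\pd_{x_i}
-\sum_{i,l=j}^dx_ix_l\pd_{x_i}\pd_{x_l}.$$
In particular, $\cM_{1,d}^\gamma=\cM_d^\gamma$.

Following \cite{DFI}, let $\hat\fD_\gamma$ be the unital algebra generated by
$\hat D_1=E-\pd_{x_1}$ and
$$\hat D_2=(1-x_1)\pd_{x_1}^2-(\alpha+1)\pd_{x_1}
+\sum_{j=2}^d\big(x_j\pd_{x_j}-2x_j\pd_{x_1}+\gamma_j+1\big)\pd_{x_j}.$$
From \eqref{eq:AL} and $\hat D_1^2=E^2-(2E+1-\pd_{x_1})\pd_{x_1}$ we get
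\begin{equation}\label{eq:MD}
\cM_d^\gamma=\hat D_2-\hat D_1^2-c\hat D_1.
\end{equation}
In the variables $1-x_1,x_2,\dots,x_d$, the operator $\hat D_1$ is the Euler
operator and $\hat D_2$ is homogeneous of degree $-1$. Therefore
$[\hat D_2,\hat D_1]=\hat D_2$, and every element of $\hat\fD_\gamma$ has the
form $\sum_bg_b(\hat D_1)\hat D_2^b$. On $\Rset[x_1]$, the operators $\hat D_i$
act as $\cD_i$. By Lemma~\ref{le:rigid}, restriction to $\Rset[x_1]$ is thus an
isomorphism from $\hat\fD_\gamma$ onto $\fD_\alpha$. Its inverse is the
isomorphism $\Phi:\cD_i\mapsto\hat D_i$ of \cite{DFI}.

\subsection{The main theorem}\label{ss3.2}

Let $F$, $\tau_m$ and $\fA$ be as in Section~\ref{ss2.2}, and let
$\psi_n=(-1)^nF(\la_n)$.

\begin{definition}
For $\eta\in\Nset_0^d$ and $n=|\eta|=\eta_1+\dots+\eta_d$, put
$$Q_\eta^\gamma(x)=\begin{vmatrix}
\psi_n&P_\eta^\gamma(x)\\ \vdots&\vdots\\
\psi_{n-k}&P_{\eta-k\mathbf e_1}^\gamma(x)\end{vmatrix},$$
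where $P_{\eta-l\mathbf e_1}^\gamma=0$ for $l>\eta_1$.
\end{definition}

Taking the factor $R_{\eta'}$ out of the last column shows that these are the
polynomials of \cite[Definition~3.5]{DFI}. For $f\in\fA$ we write
$$\hat\cB_f=\cB_f(\hat D_1,\hat D_2),\qquad \hat\cB=\cB(\hat D_1,\hat D_2),
\qquad \hat M'=\cM_d^{\gamma-k\mathbf e_1}+\frac k2\Big(c-\frac k2\Big).$$
By the uniqueness in Corollary~\ref{co:1D}, the $\hat\cB_f$ are exactly the
operators of \cite[Theorem~3.7]{DFI}. We also set
$$\Omega_n=(-1)^{k(k+1)/2}V_n=\prod_{0\leq h<l\leq k}(l-h)(2n+c-h-l).$$

\begin{theorem}\label{th:main}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\tau_m\neq0$ for all integers $m\geq-1$, then the polynomials
$Q_\eta^\gamma$, $\eta\in\Nset_0^d$, form a basis of $\Rset[x_1,\dots,x_d]$.
\item[(ii)] For all $f\in\fA$, $\eta\in\Nset_0^d$ and $j=2,\dots,d$,
$$\hat\cB_fQ_\eta^\gamma=f\big(\la_{|\eta|-k/2}\big)Q_\eta^\gamma,\qquad
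\cM_{j,d}^\gamma Q_\eta^\gamma=-n_j(n_j+c_j)Q_\eta^\gamma.$$
\item[(iii)] The operator $\hat\cB$ is nonzero, and
$\hat\cB_f\,\hat\cB=\hat\cB\,f(\hat M')$ for all $f\in\fA$. With $n=|\eta|$ and
$s=n-\eta_1$,
\begin{equation}\label{eq:QP}
k!\,(c+2s-k)_k\,Q_\eta^\gamma
=(-1)^{k(n+1)}\Omega_n\,\hat\cB P_\eta^{\gamma-k\mathbf e_1}.
\end{equation}
\item[(iv)] The operators $\hat\cB_f$ form a commutative algebra isomorphic to
$\fA$. The operators $\cM_{2,d}^\gamma,\dots,\cM_{d,d}^\gamma$ commute with
each other and with all of $\hat\fD_\gamma$. For nonconstant $f\in\fA$, the $d$
operators $\hat\cB_f,\cM_{2,d}^\gamma,\dots,\cM_{d,d}^\gamma$ are algebraically
independent.
\end{enumerate}
\end{theorem}

The hypothesis in (i) is the assumption $\tau_n\neq0$ of \cite{DFI}. The other
parts need only that $\tau_m$ is not identically zero.

\begin{proof}
Fix $\eta'$. Equation \eqref{eq:class} with $j=1$ is polynomial in $\gamma_1$,
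so it holds for every real $\gamma_1$. The operators $\hat D_1,\hat D_2$ and
the polynomial $R_{\eta'}$ do not involve $\gamma_1$. By \eqref{eq:P} and
\eqref{eq:MD}, the data $s,R_{\eta'},\hat D_1,\hat D_2$ therefore form a Jacobi
system. In this system $M'=\hat M'$ and, for $\eta=(n-s,\eta')$,
$$u_n^{(j)}=(-1)^nP_\eta^{\gamma-j\mathbf e_1},\qquad
Q_\eta^\gamma=(-1)^{(k+1)n-k(k+1)/2}\,q_n.$$
Let $U_{\eta'}$ be the span of its polynomials $u_n$. The space
$\Rset[x_1,\dots,x_d]$ is the direct sum of the $U_{\eta'}$, and for $j\geq2$
the operator $\cM_{j,d}^\gamma$ acts on $U_{\eta'}$ as the scalar
$-n_j(n_j+c_j)$.

Part (i) now follows from \eqref{eq:tri}, and part (ii) from
Proposition~\ref{pr:eigen}. Formula \eqref{eq:QP} is \eqref{eq:conn}. The rest
of (iii) and the first statement in (iv) are the image of Corollary~\ref{co:1D}
under $\Phi$. By Lemma~\ref{le:MN}, the algebra $\hat\fD_\gamma$ preserves each
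$U_{\eta'}$. This gives the second statement in (iv), because a differential
operator is determined by its action on polynomials.

Finally, a polynomial relation among the $d$ operators would hold among their
eigenvalues in (ii), for all integers $n_1\geq\dots\geq n_d\geq0$ with
$\tau_{n_1-1}\neq0$. It would then hold identically in $n_1,\dots,n_d$. This is
impossible, since the eigenvalues are nonconstant polynomials in separate
variables.
\end{proof}

\begin{remark}\label{re:norm}
The intertwining operator of \cite{DFI} is normalized differently, and it is
recovered as follows. The reflection $n\mapsto k-c-n$ multiplies $\Omega_n$ by
$(-1)^{k(k+1)/2}$. Hence $\Omega_n=(2n+c-k)^\varepsilon\,\omega(\mu_n)$ for a
polynomial $\omega$, where $\varepsilon\in\{0,1\}$ has the parity of
$k(k+1)/2$. Suppose that $(c-k)_k\neq0$, which is needed in \cite{DFI} because
otherwise $p_n^{\alpha,\beta-k}=0$ for $n\geq k$. Put
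$$\hat\cB_\psi=\frac{(-1)^k}{k!\,(c-k)_k}\,\hat\cB\,\omega(\hat M').$$
Then Theorem~\ref{th:main}(iii) gives
$\hat\cB_f\,\hat\cB_\psi=\hat\cB_\psi\,f(\hat M')$ and
$$Q_\eta^\gamma=(-1)^{nk}(2n+c-k)^\varepsilon\,\frac{(c-k)_k}{(c+2s-k)_k}\,
\hat\cB_\psi P_\eta^{\gamma-k\mathbf e_1}.$$
These are Propositions~3.4 and~3.6 of \cite{DFI}. By Lemma~\ref{le:rigid}, the
last formula determines $\hat\cB_\psi$ within $\hat\fD_\gamma$, so it is the
operator constructed there. Its order exceeds that of $\hat\cB$ by
$2\lfloor k(k+1)/4\rfloor$. A factor like $\Omega_n$ is also divided out of the
Casorati determinants in \cite{DI}.
\end{remark}

\section{An example with one Darboux step}\label{se4}

Take $k=1$, $F_0(y)=y-\kappa$ and $f(z)=(z+\frac14-\kappa)^2$. Then
$$f_n=\Big(\la_n-\kappa+n+\frac c2\Big)^2,\qquad
f_{n+1}-f_n=-2(2n+c)(\la_n-\kappa).$$
Thus $f\in\fA$, and \eqref{eq:K} gives $K(r,y)=2(2r+c)(y-\kappa)$. The recipe
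in the proof of Lemma~\ref{le:crit} yields
$$\cB_f=(M+2N+c-1-\kappa)(M-\kappa)+\frac{c^2}4-\kappa.$$
Since $G_{00}=1$ and $G_{10}(z)=2z-\frac12-\kappa$, formula \eqref{eq:B} gives
$\cB=-(M+2N+c-1-\kappa)$. On the simplex, we obtain
$$\hat\cB=-\big(\cM_d^{\gamma-2\mathbf e_1}+c-1-\kappa\big),\qquad
\hat\cB_f=-\hat\cB\,\big(\cM_d^\gamma-\kappa\big)+\frac{c^2}4-\kappa.$$
Cancelling $\hat\cB$ on the left in Theorem~\ref{th:main}(iii), we find
$$f(\hat M')=-\big(\cM_d^\gamma-\kappa\big)\,\hat\cB+\frac{c^2}4-\kappa.$$
So in this case the Darboux transformation exchanges two shifted
Appell-Lauricella operators. For $\gamma_1=1$ and $\kappa=(1+a_0)(1+\alpha)$,
the operator $\cB_f-(\kappa-\frac14)^2$ is a factored form of the fourth-order
operator $\cB_{f_2}$ in \cite[Section~4.2]{DFI}.

\begin{thebibliography}{99}

\bibitem{B} H.~Bavinck, \emph{Linear perturbations of differential or
difference operators with polynomials as eigenfunctions}, J. Comput. Appl.
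Math. \textbf{78} (1997), 179--195.

\bibitem{CS} K.~Castillo and B.~Shapiro, \emph{The solution of the
Bochner--Krall problem}, arXiv:2611.11742.

\bibitem{DFI} A.~M.~Delgado, L.~Fern\'andez and P.~Iliev, \emph{Darboux
transformations from the Appell-Lauricella operator}, J. Math. Anal. Appl.
\textbf{482} (2020), 123546. Statement numbers refer to arXiv:1909.07796.

\bibitem{DX} C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal polynomials of several
variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{D} A.~J.~Dur\'an, \emph{Using $\mathcal D$-operators to construct
orthogonal polynomials satisfying higher order difference or differential
equations}, J. Approx. Theory \textbf{174} (2013), 10--53.

\bibitem{DI} A.~J.~Dur\'an and M.~D.~de la Iglesia, \emph{Differential
equations for discrete Jacobi-Sobolev orthogonal polynomials}, J. Spectr.
Theory \textbf{8} (2018), 191--234.

\bibitem{GY} F.~A.~Gr\"unbaum and M.~Yakimov, \emph{Discrete bispectral Darboux
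transformations from Jacobi operators}, Pacific J. Math. \textbf{204} (2002),
395--431.

\bibitem{H} L.~Haine, \emph{The Bochner-Krall problem: some new perspectives},
in: Special functions 2000: current perspective and future directions, Kluwer,
Dordrecht, 2001, 141--178.

\bibitem{I11} P.~Iliev, \emph{Krall-Jacobi commutative algebras of partial
differential operators}, J. Math. Pures Appl. (9) \textbf{96} (2011), 446--461.

\bibitem{I17} P.~Iliev, \emph{The generic quantum superintegrable system on the
sphere and Racah operators}, Lett. Math. Phys. \textbf{107} (2017), 2029--2045.

\bibitem{R} M.~Reach, \emph{Generating difference equations with the Darboux
transformation}, Comm. Math. Phys. \textbf{119} (1988), 385--402.

\end{thebibliography}

\end{document}
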